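\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\bN}{\mathbf N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\F}{\mathcal F}
\newcommand{\Orb}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Kt}[1]{K^{\{#1\}}}

\begin{document}

\title[Singular integrals in the Dunkl setting: a short proof]
{A short proof of the singular integral theorem in the rational Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a (non-radial) kernel on $\mathbb R^N$ satisfying Calder\'on--Zygmund conditions adapted to a root system $R$ and a multiplicity function $k\geq 0$. Dziuba\'nski and Hejna proved that if $K$ is smooth enough, then the Dunkl convolution with $K$, its truncations, and their maximal function are of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$. We give a short proof which uses neither the heat kernel nor the Dunkl translations. A supplementary argument shows that one derivative of $K$ suffices.
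\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem of Dziuba\'nski and Hejna \cite{DH} on Dunkl singular integrals. Let $dw$ be the measure and $\bN$ the homogeneous dimension determined by a normalized root system $R\subset\RN$ and a multiplicity function $k\geq0$ (see Section~\ref{sec:prelim}). The kernels in question are functions $K\in C^s(\RN\setminus\{0\})$, where $s$ is a positive integer, satisfying
\begin{equation}\label{A}\tag{A}
\sup_{0<a<b<\infty}\Big|\int_{a<\|\x\|<b}K(\x)\,dw(\x)\Big|<\infty,
\end{equation}
\begin{equation}\label{D}\tag{D}
|\partial^\beta K(\x)|\leq C\|\x\|^{-\bN-|\beta|}\quad\text{for }|\beta|\leq s.
\end{equation}
Choose a radial $\phi\in C^\infty(\RN)$ which equals $1$ on $B(0,1/2)$ and vanishes outside $B(0,1)$. With $*$ standing for the Dunkl convolution, put
\[
\Kt t(\x)=K(\x)\big(1-\phi(\x/t)\big),\qquad \Kt tf=f*\Kt t,\qquad K^*f=\sup_{t>0}|\Kt tf|.
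\]
We show that if $s>\bN/2$, then $K^*$ is of weak type $(1,1)$ and bounded on $L^p(dw)$ for $1<p<\infty$. Hence so are the operators $\Kt t$, uniformly in $t$ (Theorem~\ref{thm:max}). If, in addition,
\begin{equation}\label{L}\tag{L}
\lim_{\varepsilon\to0}\int_{\varepsilon<\|\x\|<1}K(\x)\,dw(\x)\quad\text{exists},
\end{equation}
then $\Kt tf$ converges as $t\to0$, and the limit operator obeys the same bounds (Theorem~\ref{thm:limit}). These statements contain \cite[Theorems 4.1--4.3 and 5.1]{DH}, where $s$ is the least even integer exceeding $\bN/2$ and the bounds for $K^*$ are proved under \eqref{L}. In the last section, which is not needed for any of this, we lower the assumption to $s=1$ for all $R$ and $k$ (Theorem~\ref{thm:one}). We are not aware of an earlier proof of that statement.

For $k\equiv0$ these results are classical (see \cite[Chapter 5]{Duo}, \cite{Stein}). For general $k$ the proof in \cite{DH} estimates Dunkl translates of pieces of $K$ in $L^1(dw)$. It relies on Gaussian and Lipschitz bounds for the heat kernel with an additional Euclidean decay factor, on R\"osler's formula for translates of radial functions, and on a support theorem and an $L^1$ bound from \cite{DH-mult}. These are combined through Bessel potentials and followed by two Calder\'on--Zygmund arguments. Later, pointwise bounds for the translates were derived from heat kernel estimates in \cite{DH-rem}, which placed the operators within the theory of \cite{THHLL}. The related multiplier theorem of Chang, Li, Wen, and Wu \cite{CLWW} rests on pointwise bounds for the Dunkl kernel, obtained by an asymptotic analysis of differential systems (see also \cite{Langen}).

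None of these results is assumed here. Our starting point is that the Dunkl transform of a function supported in a ball is the \emph{Euclidean} Fourier transform of a measure on that ball. This gives, in a few lines each, a support property (Lemma~\ref{lem:support}) and a Bernstein--Nikolskii inequality (Lemma~\ref{lem:Nik}). The latter yields the only regularity estimate we need, the $L^2$ bound \eqref{eq:key}. We then treat $K^*$ first, so that a single Calder\'on--Zygmund decomposition proves everything.

Several ideas are borrowed. Lemma~\ref{lem:support} is a form of \cite[Theorem 1.7]{DH-mult}; we prove it by the classical energy method, using finite propagation speed in the manner of \cite{CGT}. Estimates like \eqref{eq:E1} and \eqref{eq:E2} were deduced from heat kernel bounds in \cite{DH-mult} and \cite[Lemma 3.1]{DH-rem}; we use Peetre's maximal function \cite{Peetre} instead. Passing from $L^2$ to $L^1$ by means of supports comes from \cite{DH-mult}, and removing orbits of the Calder\'on--Zygmund cubes from \cite{AS}. Section~\ref{sec:L2} condenses \cite[Section 3]{DH}, and Lemma~\ref{lem:Cotlar} adapts the usual proof of Cotlar's inequality.

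\section{Preliminaries and notation}\label{sec:prelim}

The facts from Dunkl theory quoted in this section can be found in \cite{Dunkl}, \cite{deJeu}, \cite{R99}, and \cite{R03}.

Let $R\subset\RN$ be a finite set of vectors of length $\sqrt2$ which is invariant under the reflections $\sigma_\alpha\x=\x-\langle\alpha,\x\rangle\alpha$, $\alpha\in R$. These generate a finite group $G$. Let $k:R\to[0,\infty)$ be $G$-invariant, and set
\[
dw(\x)=\prod_{\alpha\in R}|\langle\alpha,\x\rangle|^{k(\alpha)}\,d\x,\qquad \bN=N+\sum_{\alpha\in R}k(\alpha).
\]
We write $\|\cdot\|_p$ for the norm of $L^p(dw)$, $B(\x,r)$ for closed Euclidean balls, and $\Orb(B)=\bigcup_{\sigma\in G}\sigma(B)$. The measure $dw$ is $G$-invariant and homogeneous of degree $\bN$, and
\begin{equation}\label{eq:ball}
w(B(\x,r))\sim r^N\prod_{\alpha\in R}(|\langle\alpha,\x\rangle|+r)^{k(\alpha)}.
\end{equation}
Thus $dw$ is doubling, and the function $V(\y)=w(B(\y,1))$ satisfies
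\begin{equation}\label{eq:V}
V(\y)\leq C(1+\|\y-\z\|)^{\bN}V(\z),\qquad V(\y)\leq CV(\lambda\y)\quad\text{for }\lambda\geq1.
\end{equation}

The \emph{Dunkl operators} are
\[
T_\eta f(\x)=\partial_\eta f(\x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\langle\alpha,\eta\rangle\frac{f(\x)-f(\sigma_\alpha\x)}{\langle\alpha,\x\rangle},\qquad\eta\in\RN,
\]
and $T_1,\dots,T_N$ denote those in the coordinate directions. If $f,g,\rho\in C^1(\RN)$, $g$ has compact support, and $\rho$ is $G$-invariant, then
\begin{equation}\label{eq:parts}
\int g\,T_\eta f\,dw=-\int f\,T_\eta g\,dw,\qquad T_\eta(\rho f)=\rho\,T_\eta f+f\,\partial_\eta\rho.
\end{equation}

The \emph{Dunkl kernel} $E$ is the entire function on $\mathbb C^N\times\mathbb C^N$ with $T_\eta E(\cdot,\y)=\langle\eta,\y\rangle E(\cdot,\y)$ and $E(0,\y)=1$. One has $E(\x,\y)=E(\y,\x)=E(\sigma\x,\sigma\y)$ for $\sigma\in G$, and $E(\lambda\x,\y)=E(\x,\lambda\y)$ for $\lambda\in\mathbb C$. For $\xi,\y\in\RN$ we abbreviate
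\[
E_\y(\xi)=E(-i\xi,\y).
\]
By R\"osler's theorem \cite{R99}, there is a probability measure $\mu_\y$ on $B(0,\|\y\|)$ such that
\begin{equation}\label{eq:Rosler}
E_\y(\xi)=\int e^{-i\langle\eta,\xi\rangle}\,d\mu_\y(\eta).
\end{equation}
In particular, $|E_\y(\xi)|\leq1$ and $|E_\y(\xi)-1|\leq\|\y\|\|\xi\|$.

The \emph{Dunkl transform}
\[
\F f(\xi)=c_k^{-1}\int f(\y)E_\y(\xi)\,dw(\y),\qquad c_k=\int e^{-\|\x\|^2/2}\,dw(\x),
\]
preserves $\mathcal S(\RN)$ and extends to a unitary operator on $L^2(dw)$, with $\F^{-1}f(\x)=\F f(-\x)$. Moreover, $\F(T_\eta f)(\xi)=i\langle\eta,\xi\rangle\F f(\xi)$ for $f$ in $\mathcal S(\RN)$ or $C^1_c(\RN)$. The difference quotient in $T_\eta f$ equals $\int_0^1\partial_\alpha f(\x-u\langle\alpha,\x\rangle\alpha)\,du$, so $\|T_jg\|_{C^{s-1}}\leq C\|g\|_{C^s}$. Since $T_j$ preserves the property of being supported in $B(0,1)$, iteration gives
\begin{equation}\label{eq:decay}
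|\F g(\xi)|\leq C\|g\|_{C^s}(1+\|\xi\|)^{-s}\quad\text{if }\operatorname{supp}g\subseteq B(0,1).
\end{equation}
Integrating \eqref{eq:Rosler} in $\y$, we see that for $g\in L^1(dw)$ supported in $B(0,r)$ there is a finite complex measure $\nu$ such that
\begin{equation}\label{eq:band}
\F g(\xi)=\int_{B(0,r)}e^{i\langle\eta,\xi\rangle}\,d\nu(\eta).
\end{equation}

The \emph{Dunkl convolution} of $f,g\in L^2(dw)$ is the continuous function
\begin{equation}\label{eq:conv}
f*g(\x)=c_k\F^{-1}(\F f\,\F g)(\x)=\int\F f\,\F g\,\overline{E_\x}\,dw.
\end{equation}
It satisfies $|f*g(\x)|\leq\|f\|_2\|g\|_2$ and $\|f*g\|_2\leq c_k\|\F g\|_\infty\|f\|_2$.

Finally, let
\[
\M_2f(\x)=\sup_{r>0}\Big(\frac1{w(B(\x,r))}\int_{\Orb(B(\x,r))}|f|^2\,dw\Big)^{1/2}.
\]
Then $\M_2f(\x)^2\leq\sum_{\sigma\in G}\M_{\rm HL}(|f|^2)(\sigma\x)$, where $\M_{\rm HL}$ is the Hardy--Littlewood maximal operator of the doubling measure $dw$. So $\M_2$ is of weak type $(2,2)$ and bounded on $L^p(dw)$ for $p>2$ (see \cite[Chapter I]{Stein}).

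\section{\texorpdfstring{$L^2(dw)$}{L2} estimates}\label{sec:L2}

From here on $K$ satisfies \eqref{A} and \eqref{D} with some $s\geq1$. Put
\[
\psi(\x)=-\langle\x,\nabla\phi(\x)\rangle,\qquad K_r(\x)=K(\x)\psi(\x/r),\qquad g_r(\x)=r^{\bN}K_r(r\x).
\]
The functions $g_r$ are supported in $\{1/2\leq\|\x\|\leq1\}$. By \eqref{D} and homogeneity,
\begin{equation}\label{eq:gr}
\sup_{r>0}\|g_r\|_{C^s}<\infty,\qquad\F K_r(\xi)=\F g_r(r\xi),\qquad\|K_r\|_2\leq Cr^{-\bN/2}.
\end{equation}
Since $\psi(\x/r)=r\partial_r[\phi(\x/r)]$, we have $\Kt t=\int_t^\infty K_r\,\frac{dr}r$, and the integral converges absolutely in $L^2(dw)$. Therefore, for $f\in L^2(dw)$, $\x\in\RN$, and $\xi\neq0$,
\begin{equation}\label{eq:pieces}
\Kt tf(\x)=\int_t^\infty f*K_r(\x)\,\frac{dr}r,\qquad\F\Kt t(\xi)=\int_t^\infty\F g_r(r\xi)\,\frac{dr}r,
\end{equation}
where the second formula fixes a representative of $\F\Kt t$.

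\begin{lemma}\label{lem:L2}
We have $\sup_{t>0}\|\F\Kt t\|_\infty<\infty$, so the operators $\Kt t$ are uniformly bounded on $L^2(dw)$. If \eqref{L} holds, then $m(\xi)=\lim_{t\to0}\F\Kt t(\xi)$ exists for all $\xi\neq0$.
\end{lemma}

\begin{proof}
Let $a=1/\|\xi\|$. For $t\geq a$ we get $|\F\Kt t(\xi)|\leq C$ from \eqref{eq:decay}, \eqref{eq:gr}, and \eqref{eq:pieces}. For $t<a$,
\[
c_k\big(\F\Kt t(\xi)-\F\Kt a(\xi)\big)=\int(\Kt t-\Kt a)(\x)\big(E_\x(\xi)-1\big)\,dw(\x)+\int(\Kt t-\Kt a)\,dw.
\]
The first integrand is dominated by $C\|\xi\|\|\x\|^{1-\bN}\chi_{B(0,a)}(\x)$, whose integral is a constant. Writing $\phi(\x)=\widetilde\phi(\|\x\|)=-\int_{1/2}^1\widetilde\phi'(u)\chi_{\{\|\x\|<u\}}\,du$, we see that the second integral equals
\[
-\int_{1/2}^1\widetilde\phi'(u)\int_{ut<\|\x\|<ua}K(\x)\,dw(\x)\,du,
\]
which is bounded by \eqref{A}. Under \eqref{L}, both integrals have limits as $t\to0$ by dominated convergence.
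\end{proof}

Under \eqref{L} we define $Kf=c_k\F^{-1}(m\F f)$ for $f\in L^2(dw)$. By the lemma, $\Kt tf\to Kf$ in $L^2(dw)$, and also uniformly if $f\in\mathcal S(\RN)$. Sharp truncations have the same $L^2$ limit. Indeed, $\Kt t-K\chi_{\{\|\x\|>t\}}$ is supported in $B(0,t)$ and bounded in $L^1(dw)$, and its integral $-\int_{1/2}^1\widetilde\phi'(u)\int_{ut<\|\x\|<t}K\,dw\,du$ tends to $0$. So its transform tends to $0$ boundedly.

\section{\texorpdfstring{$L^p(dw)$}{Lp} estimates and the maximal function}\label{sec:Lp}

This section is devoted to the following two theorems.

\begin{theorem}\label{thm:max}
Assume \eqref{A} and \eqref{D} with $s>\bN/2$, and let $1\leq p<\infty$. There is $C_p>0$ such that for all $f\in L^p(dw)\cap L^2(dw)$ and $\lambda>0$,
\begin{align}
w(\{\x:K^*f(\x)>\lambda\})&\leq C_1\lambda^{-1}\|f\|_1&&\text{if }p=1,\label{eq:weak}\\
\|K^*f\|_p&\leq C_p\|f\|_p&&\text{if }p>1.\label{eq:strong}
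\end{align}
In particular, the operators $\Kt a$ and $\Kt a-\Kt b$ satisfy such bounds uniformly in $a,b>0$.
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $K$, $p$, and $f$ be as in Theorem~\ref{thm:max}. Then $\Kt tf\to0$ as $t\to\infty$. If \eqref{L} holds, then $\Kt tf\to Kf$ as $t\to0$, and \eqref{eq:weak}, \eqref{eq:strong} hold with $|Kf|$ in place of $K^*f$. Both limits exist almost everywhere and, for $p>1$, in $L^p(dw)$.
\end{theorem}

As in \cite{DH}, we assume $f\in L^2(dw)$ so that the convolutions are defined. For general $f\in L^p(dw)$, take $f_n\in L^p(dw)\cap L^2(dw)$ with $\|f-f_n\|_p\leq4^{-n}$. By Theorem~\ref{thm:max}, for almost every $\x$ the sequence $\Kt tf_n(\x)$ converges uniformly in $t$. Its limit defines $\Kt tf(\x)$, and both theorems carry over.

\subsection{Supports of convolutions}

\begin{lemma}\label{lem:support}
Let $f,g\in L^2(dw)$ and $\operatorname{supp}g\subseteq B(0,r)$. If $f$ vanishes on $\Orb(B(\x,r'))$ for some $r'>r$, then $f*g(\x)=0$.
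\end{lemma}

\begin{proof}
Consider the unitary operators $U_\eta h=\F^{-1}(e^{i\langle\eta,\cdot\rangle}\F h)$. By \eqref{eq:band}, $f*g=c_k\int_{B(0,r)}U_\eta f\,d\nu(\eta)$ in $L^2(dw)$. Let $\varepsilon=(r'-r)/2$. Since $f*g$ is continuous, it is enough to show that $U_\eta f=0$ almost everywhere on $B(\x,\varepsilon)$ whenever $\|\eta\|\leq r$.

Take a smooth non-increasing function $\zeta$ equal to $1$ on $(-\infty,r+\varepsilon]$ and to $0$ on $[r',\infty)$, and set
\[
\rho_t(\z)=\sum_{\sigma\in G}\zeta(\|\z-\sigma\x\|+rt),\qquad0\leq t\leq1.
\]
This function is smooth, $G$-invariant, and compactly supported. Also $\partial_t\rho_t\leq\partial_\eta\rho_t$, because $\zeta'\leq0$ and $\|\eta\|\leq r$. If $h\in\mathcal S(\RN)$, then $u_t=U_{t\eta}h$ solves $\partial_tu_t=T_\eta u_t$, and \eqref{eq:parts} gives $2\operatorname{Re}\int\rho_t\overline{u_t}\,T_\eta u_t\,dw=-\int|u_t|^2\partial_\eta\rho_t\,dw$. Hence
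\[
\frac d{dt}\int|u_t|^2\rho_t\,dw=\int|u_t|^2(\partial_t\rho_t-\partial_\eta\rho_t)\,dw\leq0.
\]
So $\int|U_\eta h|^2\rho_1\,dw\leq\int|h|^2\rho_0\,dw$, and by density this holds for all $h\in L^2(dw)$. For $h=f$ the right-hand side is zero, while $\rho_1\geq1$ on $B(\x,\varepsilon)$.
\end{proof}

\subsection{Auxiliary estimates on \texorpdfstring{$K_r$}{Kr}}

\begin{lemma}\label{lem:Nik}
Let $g\in L^2(dw)$ be supported in $B(0,1)$ and let $u=\F g$. Then for all $\y\in\RN$,
\[
V(\y)\big(|u(\y)|^2+\|\nabla u(\y)\|^2\big)\leq C\int\frac{|u(\z)|^2\,dw(\z)}{(1+\|\z-\y\|)^{N+1}}\leq C\|g\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $M=(\bN+N+1)/2$. By \eqref{eq:band}, $u$ is smooth and bounded, so $|u(\z)|(1+\|\z-\y\|)^{-M}$ attains its maximum $P$ at some point $\z_0$. Fix $\theta\in\mathcal S(\RN)$ whose Euclidean Fourier transform equals $1$ on $B(0,1)$. By \eqref{eq:band} again, $u$ is the Euclidean convolution of $u$ and $\theta$. Thus
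\[
\|\nabla u(\z)\|\leq\int\|\nabla\theta(\x)\|\,|u(\z-\x)|\,d\x\leq CP(1+\|\z-\y\|)^M.
\]
In particular, $|u(\y)|+\|\nabla u(\y)\|\leq CP$, and $\|\nabla u\|\leq C|u(\z_0)|$ on $B(\z_0,1)$. So $|u|\geq|u(\z_0)|/2$ on $B(\z_0,c)$, where $c\in(0,1)$ depends only on $\theta$ and $M$. Restricting the integral to this ball, and then using doubling and \eqref{eq:V}, we get
\[
\int\frac{|u(\z)|^2\,dw(\z)}{(1+\|\z-\y\|)^{N+1}}\geq c'P^2(1+\|\z_0-\y\|)^{\bN}w(B(\z_0,c))\geq c''P^2V(\y).
\]
This proves the first inequality. The second follows from Plancherel's theorem.
\end{proof}

\begin{proposition}\label{prop:key}
If $s>\bN/2$, then there are $C,\delta>0$ such that for $r>0$ and $\|\y-\y'\|\leq r$,
\begin{equation}\label{eq:key}
\|(E_\y-E_{\y'})\F K_r\|_2\leq C\Big(\frac{\|\y-\y'\|}r\Big)^\delta w(B(\y,r))^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side equals $r^{-\bN/2}\|(E_{\y/r}-E_{\y'/r})\F g_r\|_2$, and $w(B(\y,r))=r^{\bN}V(\y/r)$. So by \eqref{eq:gr} it suffices to show that for $g\in C^s(\RN)$ supported in $B(0,1)$ and $\|\y-\y'\|\leq1$,
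\begin{equation}\label{eq:unit}
\|(E_\y-E_{\y'})\F g\|_2\leq C\|g\|_{C^s}\|\y-\y'\|^\delta V(\y)^{-1/2}.
\end{equation}
We claim that for $\lambda\geq1$,
\begin{equation}\label{eq:E1}
\int_{B(0,\lambda)}\big(|E_\y(\xi)|^2+\lambda^{-2}\|\nabla_\y E_\y(\xi)\|^2\big)\,dw(\xi)\leq\frac{C\lambda^{\bN}}{V(\y)}.
\end{equation}
For $\lambda=1$ this is the dual form of Lemma~\ref{lem:Nik}, since there $u(\y)=c_k^{-1}\int_{B(0,1)}gE_\y\,dw$. The general case follows from $E_\y(\lambda\xi)=E_{\lambda\y}(\xi)$ and \eqref{eq:V}. On the segment $[\y,\y']$ the function $V$ is comparable with $V(\y)$, so \eqref{eq:E1} gives
\begin{equation}\label{eq:E2}
\|(E_\y-E_{\y'})\chi_{B(0,\lambda)}\|_2\leq C\min(1,\lambda\|\y-\y'\|)\,\lambda^{\bN/2}V(\y)^{-1/2}.
\end{equation}
By \eqref{eq:decay}, $|\F g|\leq C\|g\|_{C^s}\sum_{j\geq0}2^{-js}\chi_{B(0,2^j)}$. Hence, for $0<\delta<\min(1,s-\bN/2)$, the left-hand side of \eqref{eq:unit} is at most
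\[
C\|g\|_{C^s}V(\y)^{-1/2}\sum_{j\geq0}2^{-js}(2^j\|\y-\y'\|)^\delta2^{j\bN/2}\leq C'\|g\|_{C^s}\|\y-\y'\|^\delta V(\y)^{-1/2}.\qedhere
\]
\end{proof}

The assumption $s>\bN/2$ enters the rest of this section only through \eqref{eq:key}.

\subsection{Cotlar type inequality}

\begin{lemma}\label{lem:Cotlar}
Let $K$ be as in Theorem~\ref{thm:max}. There is $C>0$ such that for all $f\in L^2(dw)$, $\varepsilon>0$, and $\x\in\RN$,
\[
\sup_{t\geq\varepsilon}|\Kt tf(\x)|\leq\M_2(\Kt\varepsilon f)(\x)+C\M_2f(\x).
\]
\end{lemma}

\begin{proof}
Put $f_r=f\chi_{\Orb(B(\x,3r))}$, so that $\|f_r\|_2\leq Cw(B(\x,r))^{1/2}\M_2f(\x)$. Let $t\geq\varepsilon$ and $\z\in B(\x,t)$. For $r\geq t$, Lemma~\ref{lem:support} shows that $f*K_r$ and $f_r*K_r$ agree at $\x$ and at $\z$. So by \eqref{eq:conv} and \eqref{eq:key},
\[
|f*K_r(\x)-f*K_r(\z)|\leq\|(E_\x-E_\z)\F K_r\|_2\|f_r\|_2\leq C(t/r)^\delta\M_2f(\x).
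\]
Integrating as in \eqref{eq:pieces} gives $|\Kt tf(\x)-\Kt tf(\z)|\leq C\M_2f(\x)$. The kernel $\Kt\varepsilon-\Kt t$ is supported in $B(0,t)$, so another application of Lemma~\ref{lem:support} yields
\[
|\Kt tf(\x)|\leq|\Kt\varepsilon f(\z)|+|(\Kt\varepsilon-\Kt t)f_t(\z)|+C\M_2f(\x).
\]
Now take the $L^2(dw)$ mean over $\z\in B(\x,t)$. By Lemma~\ref{lem:L2}, the middle term contributes at most $Cw(B(\x,t))^{-1/2}\|f_t\|_2\leq C'\M_2f(\x)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:max} and \ref{thm:limit}}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By Lemmas~\ref{lem:Cotlar} and~\ref{lem:L2}, the operator $f\mapsto\sup_{t\geq\varepsilon}|\Kt tf|$ is of weak type $(2,2)$ uniformly in $\varepsilon$. Letting $\varepsilon\to0$, we see that $K^*$ is of weak type $(2,2)$.

To prove \eqref{eq:weak}, take the Calder\'on--Zygmund decomposition $f=f_0+\sum_jb_j$ at height $\lambda$ with respect to the doubling measure $dw$. The functions $b_j$ live on disjoint dyadic cubes $Q_j\subseteq B(\y_j,r_j)$, and
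\[
\|f_0\|_2^2\leq C\lambda\|f\|_1,\quad\int b_j\,dw=0,\quad\sum_j\|b_j\|_1\leq2\|f\|_1,\quad\sum_jw(B(\y_j,r_j))\leq\frac C\lambda\|f\|_1.
\]
The series converges in $L^2(dw)$, so $K^*f\leq K^*f_0+\sum_jK^*b_j$ everywhere. The set $\{K^*f_0>\lambda/2\}$ has measure at most $C\lambda^{-1}\|f\|_1$ by the weak type $(2,2)$, and so does $\Omega=\bigcup_j\Orb(B(\y_j,2r_j))$ by doubling. By Chebyshev's inequality, it remains to show that
\begin{equation}\label{eq:bad}
\int_{\RN\setminus\Omega}K^*b_j\,dw\leq C\|b_j\|_1.
\end{equation}
By Lemma~\ref{lem:support}, $b_j*K_r$ vanishes outside $\Orb(B(\y_j,r_j+r))$. For $r\leq r_j$ this set lies in $\Omega$. For $r>r_j$ we use the cancellation of $b_j$ to write
\[
\F(b_j*K_r)=\int b_j(\y)\,(E_\y-E_{\y_j})\F K_r\,dw(\y).
\]
The Cauchy--Schwarz inequality, Plancherel's theorem, and \eqref{eq:key} then give
\[
\|b_j*K_r\|_1\leq Cw(B(\y_j,r))^{1/2}\|b_j*K_r\|_2\leq C'(r_j/r)^\delta\|b_j\|_1.
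\]
By \eqref{eq:pieces}, $K^*b_j\leq\int_{r_j}^\infty|b_j*K_r|\,\frac{dr}r$ outside $\Omega$. This proves \eqref{eq:bad}, and hence \eqref{eq:weak}.

Marcinkiewicz interpolation now gives \eqref{eq:strong} for $1<p<2$. By \eqref{eq:conv}, the transpose of the operator $\Kt\varepsilon$ is the corresponding truncation of the kernel $K(-\x)$, which also satisfies \eqref{A} and \eqref{D}. By duality, the operators $\Kt\varepsilon$ are therefore uniformly bounded on $L^p(dw)$ for $2<p<\infty$. Lemma~\ref{lem:Cotlar} and monotone convergence yield \eqref{eq:strong} for these $p$. The case $p=2$ follows by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{eq:gr} and \eqref{eq:pieces}, $|\Kt tf|\leq Ct^{-\bN/2}\|f\|_2\to0$ as $t\to\infty$. Assume \eqref{L}. For $h\in\mathcal S(\RN)$ we know that $\Kt th\to Kh$ uniformly, so
\[
\limsup_{t\to0}|\Kt tf-Kf|\leq K^*(f-h)+|K(f-h)|.
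\]
The right-hand side has $L^2(dw)$ norm at most $C\|f-h\|_2$, which can be made arbitrarily small. Thus $\Kt tf\to Kf$, and so $|Kf|\leq K^*f$, almost everywhere. If $p>1$, then $K^*f\in L^p(dw)$, and both limits hold in $L^p(dw)$ by dominated convergence.
\end{proof}

\section{Kernels with one derivative}\label{sec:one}

The proof of the theorem of \cite{DH} is now complete. We end with an improvement of it.

\begin{theorem}\label{thm:one}
Theorems~\ref{thm:max} and~\ref{thm:limit} remain true if \eqref{D} is assumed only with $s=1$.
\end{theorem}

The additional ingredient is the following bound, whose left-hand side is the $L^2(dw)$ norm of the Dunkl translate of $g$ by $\y$. The identity \eqref{eq:mono} in its proof goes back to de Jeu's proof of the boundedness of the Dunkl kernel \cite{deJeu}.

\begin{proposition}\label{prop:rough}
There is $C>0$ such that for all $g\in L^2(dw)$ supported in $B(0,1)$ and all $\y\in\RN$,
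\[
\|E_\y\F g\|_2\leq CV(\y)^{-1/2}\|g\|_2.
\]
\end{proposition}

\begin{proof}
We may assume that $R$ spans $\RN$. Otherwise we adjoin, with multiplicity $0$, the vectors $\pm\sqrt2\,v$ for $v$ in an orthonormal basis of $R^\perp$, which changes neither $dw$ nor $E$. Choose simple roots $\alpha_1,\dots,\alpha_N$. They form a basis, every root has the form $\pm\sum_jc_j\alpha_j$ with $c_j\geq0$, and the $G$-images of the chamber $\Gamma=\{\xi:\langle\alpha_j,\xi\rangle\geq0\text{ for all }j\}$ cover $\RN$ (see \cite[Chapter 1]{Hum}).

Consider the $G$-invariant function $W=\sum_{\sigma\in G}|E_{\sigma\y}|^2$. We have $T_\eta E_{\sigma\y}=-i\langle\eta,\sigma\y\rangle E_{\sigma\y}$ and $E_{\sigma\y}\circ\sigma_\alpha=E_{\sigma_\alpha\sigma\y}$. So at interior points $\xi$ of $\Gamma$,
\begin{equation}\label{eq:mono}
0=2\operatorname{Re}\sum_{\sigma\in G}\overline{E_{\sigma\y}}\,T_\eta E_{\sigma\y}=\partial_\eta W+\sum_{\alpha\in R}\frac{k(\alpha)}2\frac{\langle\alpha,\eta\rangle}{\langle\alpha,\xi\rangle}\sum_{\sigma\in G}|E_{\sigma\y}-E_{\sigma_\alpha\sigma\y}|^2.
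\end{equation}
For $\eta\in\Gamma$ all the quotients are non-negative. Hence $W(\xi+\eta)\leq W(\xi)$ for $\xi,\eta\in\Gamma$.

Use the numbers $\langle\alpha_j,\xi\rangle$ as coordinates of $\xi$. Let $Q$ be the set of points with all coordinates in $[0,1]$, and $\Lambda$ the set of points with non-negative integer coordinates. For $n\in\Lambda$, obtain $n'$ by replacing each non-zero coordinate of $n$ with $1$. Let $\xi\in Q$. Since $n-n'\in\Gamma$, we have $W(n+\xi)\leq W(n'+\xi)$. Moreover, for each root $\alpha=\pm\sum_jc_j\alpha_j$,
\[
\min(1,|\langle\alpha,n+\xi\rangle|)\leq C|\langle\alpha,n'+\xi\rangle|.
\]
Indeed, either $\langle\alpha,n\rangle=\langle\alpha,n'\rangle$, or there is $j$ with $c_j>0$ and $\langle\alpha_j,n'\rangle=1$, in which case $|\langle\alpha,n'+\xi\rangle|\geq c_j$. By \eqref{eq:ball}, the density of $dw/V$ is at most $C\prod_{\alpha}\min(1,|\langle\alpha,\cdot\rangle|)^{k(\alpha)}$. All the sets $n'+Q$ lie in a fixed ball, so \eqref{eq:E1} gives
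\[
\int_{n+Q}\frac WV\,dw\leq C\int_{n'+Q}W\,dw\leq\frac{C'}{V(\y)}.
\]
By invariance the same bound holds on each cell $\sigma(n+Q)$, $\sigma\in G$, $n\in\Lambda$. These cells cover $\RN$ and belong to $|G|$ lattice tilings. Summing over them, we get
\[
\int\frac{W(\xi)\,dw(\xi)}{V(\xi)(1+\|\z-\xi\|)^{N+1}}\leq\frac C{V(\y)}\quad\text{for all }\z\in\RN.
\]
Finally, apply Lemma~\ref{lem:Nik} at each point $\xi$ and use Fubini's theorem:
\[
\|E_\y\F g\|_2^2\leq C\int\frac{W(\xi)}{V(\xi)}\int\frac{|\F g(\z)|^2\,dw(\z)}{(1+\|\z-\xi\|)^{N+1}}\,dw(\xi)\leq\frac{C'\|g\|_2^2}{V(\y)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We only have to prove \eqref{eq:unit} with $s=1$ and some $\delta>0$. Let $\operatorname{supp}g\subseteq B(0,1)$, $\|g\|_{C^1}\leq1$, and $0<\|\y-\y'\|\leq1$. Proposition~\ref{prop:rough}, applied to $T_1g,\dots,T_Ng$, gives
\[
\int\|\xi\|^2\big(|E_\y(\xi)|^2+|E_{\y'}(\xi)|^2\big)|\F g(\xi)|^2\,dw(\xi)\leq\frac C{V(\y)}.
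\]
Let $\lambda\geq1$. We use this bound for $\|\xi\|>\lambda$. For $\|\xi\|\leq\lambda$ we use $|\F g|\leq C$ and \eqref{eq:E2}, which, like \eqref{eq:E1}, does not involve $s$. This yields
\[
\|(E_\y-E_{\y'})\F g\|_2\leq C\big(\lambda^{-1}+\lambda^{1+\bN/2}\|\y-\y'\|\big)V(\y)^{-1/2}.
\]
The choice $\delta=2/(\bN+4)$ and $\lambda=\|\y-\y'\|^{-\delta}$ gives \eqref{eq:unit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
B. Amri, M. Sifi, \emph{Riesz transforms for Dunkl transform}, Ann. Math. Blaise Pascal 19 (2012), 247--262.

\bibitem{CLWW}
D.-C. Chang, J. Li, C. Wen, L. Wu, \emph{Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold}, arXiv:2609.14298.

\bibitem{CGT}
J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

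\bibitem{deJeu}
M.F.E. de Jeu, \emph{The Dunkl transform}, Invent. Math. 113 (1993), 147--162.

\bibitem{Dunkl}
C.F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{Duo}
J. Duoandikoetxea, \emph{Fourier Analysis}, Graduate Studies in Mathematics 29, Amer. Math. Soc., 2001.

\bibitem{DH-mult}
J. Dziuba\'nski, A. Hejna, \emph{H\"ormander's multiplier theorem for the Dunkl transform}, J. Funct. Anal. 277 (2019), 2133--2159.

\bibitem{DH}
J. Dziuba\'nski, A. Hejna, \emph{Singular integrals in the rational Dunkl setting}, arXiv:1910.06433.

\bibitem{DH-rem}
J. Dziuba\'nski, A. Hejna, \emph{Remarks on Dunkl translations of non-radial kernels}, arXiv:2211.02518.

\bibitem{Hum}
J.E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.

\bibitem{Langen}
L. Langen, \emph{Uniform bounds on the Dunkl kernel}, arXiv:2607.02176.

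\bibitem{Peetre}
J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. 13 (1975), 123--130.

\bibitem{R99}
M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. 98 (1999), 445--463.

\bibitem{R03}
M. R\"osler, \emph{Dunkl operators: theory and applications}, in: Orthogonal Polynomials and Special Functions (Leuven, 2002), Lecture Notes in Math. 1817, Springer, 2003, 93--135.

\bibitem{Stein}
E.M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\bibitem{THHLL}
C. Tan, Ya. Han, Yo. Han, M.-Y. Lee, J. Li, \emph{Singular integral operators, $T1$ theorem, Littlewood--Paley theory and Hardy spaces in Dunkl setting}, arXiv:2204.01886.

\end{thebibliography}

\end{document}
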